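# Multi-Sender Single-Uniprior Index Coding: The Optimal Codelength and the Boundary of Solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In single-uniprior index coding, each receiver holds one message of its own and requests some of the others. Ong, Ho, and Lim found the optimal codelength for one sender. For several senders, they gave bounds that meet when the senders' message sets are disjoint. We solve the problem for a class of overlapping senders that contains both of these cases and every two-sender instance, with arbitrary requests and message lengths. For this class, the optimal broadcast rate is given by a linear program of polynomial size and is attained by XOR codes. The integer version of the program gives the optimal linear codelength and, for one-bit messages, the optimum over all codes. The main condition defining the class is that the message graph has no induced path on four vertices. We show that this condition is sharp. With three senders whose overlaps form such a path, binary linear codes can be asymptotically suboptimal, and it is undecidable whether the broadcast rate is at most a given rational number.

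## I. Introduction

We study index coding [2] with several senders, each of which stores some of the messages. Every receiver knows exactly one message, and no two receivers know the same one. The goal is to meet all requests with as few broadcast bits as possible.

Ong, Ho, and Lim [1] introduced this problem. With one sender, they showed that the optimal codelength can be read off the strongly connected components of the request graph. With overlapping senders, their bounds need not meet. We will see that the gap can be arbitrarily large even for two senders.

In this paper, we close the gap for a class of sender settings that we call *tame*. We then show that the shortest chain of senders outside this class admits no computable formula for the broadcast rate.

### A. Motivation for overlapping senders

The model describes clients that exchange their own messages through relays. A client heard by two relays leaves its message at both, so overlap arises whenever coverage areas meet. The overlap pattern is fixed by the network, whereas the requests change. It is therefore natural to ask which patterns allow the optimum to be found for all requests.

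## II. Model and Notation

An instance consists of the following:

- Messages $x_i\in\{0,1\}^{q_i}$ for $i\in V=\{1,\dots,n\}$. We write $q=(q_i)$ and $Q=\sum_i q_i$.
- Senders with index sets $M_s\subseteq V$ that cover $V$. Sender $s$ knows $(x_i)_{i\in M_s}$.
- A directed *information-flow graph* $G$ on $V$. Receiver $j$ knows $x_j$, and requests $x_i$ whenever $i\to j$ is an arc.

In an *index code*, sender $s$ broadcasts an $\ell_s$-bit function of its messages. For all message values, every receiver must recover its requests from the broadcasts and its own message. The codelength is $\sum_s\ell_s$.

Let $\ell^*(q)$ be the minimum codelength, and let $\ell^*_{\rm lin}(q)$ be the minimum over $\mathrm{GF}(2)$-linear codes. By subadditivity, the *broadcast rate*
$$\beta(q)=\lim_{t\to\infty}\frac{\ell^*(tq)}{t}=\inf_t\frac{\ell^*(tq)}{t}$$
exists. We drop the argument $q$ when every $q_i=1$.

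### A. Terminology

The *message graph* $U$ joins two distinct vertices if some $M_s$ contains both. For $W\subseteq V$, let $U[W]$ be the induced subgraph, and let $N(W)$ be the set of vertices outside $W$ that have a neighbor in $W$.

Let $R(v)$ be the set of vertices reachable from $v$ in $G$, including $v$. Let $P(w)=\{v:w\in R(v)\}$. A *sink component* is a strongly connected component of $G$ with no outgoing arc, possibly a single vertex.

We write $y(W)=\sum_{v\in W}y_v$. The path on four vertices is $P_4$, and $\log$ has base two.

## III. Classification of Senders and Messages

### A. Tame sender settings

**Definition 1.** A sender setting is *tame* if both of the following hold.

- **(T1)** $U$ has no induced $P_4$.
- **(T2)** Whenever $U$ has an induced complete $k$-partite subgraph $K_{2,\dots,2}$ with $k\ge3$, every $k$-clique of that subgraph lies in some $M_s$.

The following settings are tame.

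1. *Hierarchical storage*, in which any two of the sets $\{s:i\in M_s\}$, $i\in V$, are nested or disjoint. Adjacent vertices then have nested closed neighborhoods, which excludes an induced $P_4$ or four-cycle. This case includes disjoint senders, any number of senders that share only a common pool, and **every setting with at most two senders**.
2. Three senders satisfying (T1), since an induced four-cycle needs four senders.
3. Any setting satisfying (T1) in which every clique of $U$ lies in some $M_s$.

### B. Whole and split vertices

**Definition 2.** A vertex $v$ is *whole* if $U[R(v)]$ is connected, and *split* otherwise. Split vertices $u,v$ are *compatible* if $R(u)$ and $R(v)$ are disjoint and $U$ contains every edge between them.

For $y\in\mathbb R_{\ge0}^V$, let $\alpha(y)$ be the maximum of $y(I)$ over sets $I$ of split vertices that contain no compatible pair. Call $y$ *feasible* if $y(P(w))\le q_w$ for all $w$. Define
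$$\sigma^*(q)=\max_{y\text{ feasible}}\big[y(V)-\alpha(y)\big].\tag{1}$$
Let $\sigma(q)$ be the same maximum over integer vectors. The objective equals $\min_I y(V\setminus I)$, so it is nondecreasing in $y$.

## IV. Existing Results and Our Contributions

### A. Existing results on multi-sender index coding

The closest work is [1]. Its Theorem 3 solves the single-sender problem. For one-bit messages and several senders, its Theorems 4–6 give a lower bound by pruning and appending, and an upper bound by coding on trees. We know of no later improvement of these bounds.

Subsequent work has mostly treated unicast requests. It includes two-sender results under restrictions on the side information [3], [4], capacity bounds [5], and rank-minimization descriptions of optimal scalar linear codes [6], [7]. Uniprior instances with one sender and larger side-information sets were studied in [8].

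### B. Related works on matroids and entropy

Matroids and entropy functions have been encoded in index and network coding [9]–[11]. Those constructions use decoders with many inputs, which the single-uniprior model does not provide. Kühne and Yashfe [12] and Yashfe [13] proved that recognizing almost multilinear and almost entropic matroids, respectively, is undecidable. Our undecidability result is a reduction from theirs.

### C. Our contributions

| Sender setting | Result | Theorem |
|---|---|---|
| Any | A lower bound that dominates that of [1] | 1 |
| Tame | $\beta(q)=Q-\sigma^*(q)$ and $\ell^*_{\rm lin}(q)=Q-\sigma(q)$ | 4 |
| Tame, one-bit messages | $\ell^*=n-\sigma$ | 4 |
| Chains of three or four senders | $\beta$ encodes matroid representability | 5 |
| Fixed overlap pattern | Polynomial time without an induced $P_4$, undecidable with one | 6 |

Theorem 4 contains both the single-sender theorem and the disjoint-sender corollary of [1].

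## V. Lower Bounds

### A. A useful lemma

Fix a code of length $\ell$. Let $K$ be a largest set of message tuples that produce the same broadcasts, so that $|K|\ge2^{Q-\ell}$. Let $X$ be uniform on $K$, and write $h(A)=H(X_A)$ and $h(A\mid B)=H(X_A\mid X_B)$. Then
$$h(V)\ge Q-\ell,\qquad h(\{w\})\le q_w.\tag{2}$$

Part (a) below is [1, Lemma 1]. Part (b) extends the arguments of [1, Appendices B and C], using the cut-and-paste method of communication complexity.

**Lemma 1.**

(a) If $v\in P(w)$, then $X_v$ is a function of $X_w$.

(b) If $R(v)$ meets two components of $U[W]$, then $X_v$ is a function of $X_{N(W)}$.

*Proof.* The broadcasts are constant on $K$. Composing the decoders along a path from $v$ to $w$ gives (a).

For (b), let $a,b\in R(v)$ lie in different components of $U[W]$, and let $C$ be the component of $a$. Suppose that $x,x'\in K$ agree on $N(W)$. Define $x''$ to equal $x'$ on $C$ and $x$ elsewhere.

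Each $M_s$ is a clique, so it either misses $C$ or lies in $C\cup N(W)$. Every sender therefore sees the same input under $x''$ as under one of $x,x'$. Hence $x''\in K$. By (a), $x''_a=x'_a$ gives $x''_v=x'_v$, and $x''_b=x_b$ gives $x''_v=x_v$. So $x_v=x'_v$. ∎

### B. A bound for every sender setting

Call a nonempty vertex set a *cluster* if it is connected in $U$ and has no outgoing arc in $G$. Let $\tau(q)$ be the minimum of $q(T)$ over sets $T$ that meet every cluster.

**Theorem 1 (Any setting: lower bound).** $\ell^*(q)\ge Q-\tau(q)$.

*Proof.* Let $T$ meet every cluster, and let $W$ consist of those $v$ for which $X_v$ is not a function of $X_T$. For $v\in W$, Lemma 1(a) gives $R(v)\subseteq W$. Since $X_{N(W)}$ is a function of $X_T$, Lemma 1(b) puts $R(v)$ in one component of $U[W]$.

Every component of $U[W]$ is thus a cluster that misses $T$. So $W$ is empty and $h(V)\le q(T)$. Now use (2). ∎

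**Proposition 1.** For one-bit messages, $n-\tau$ is at least the lower bound of [1, Theorems 4 and 5], for every order of pruning and appending. The inequality can be strict.

*Proof.* See Appendix A. ∎

### C. The bound when there is no induced $P_4$

Assume (T1). By [14], $U$ has a *cotree*, which can be found in polynomial time. This is a rooted tree whose terminal nodes are the vertices of $U$. Every other node has at least two children and is labeled *union* or *join*. Two vertices are adjacent exactly when their lowest common ancestor is a join node.

Let $V_z$ be the set of vertices at or below node $z$. *Attach* each vertex $v$ to the lowest node $z$ with $R(v)\subseteq V_z$. Then $v$ is split exactly when it is attached to a union node. We use three sets:

- $T_z$ contains the vertices attached to $z$.
- $D_z$ contains those attached to $z$ or below it.
- $O_z$ contains those attached to proper ancestors of $z$.

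Since $v\in R(v)$, we have $V_z\subseteq D_z\cup O_z$. With $c$ ranging over the children of $z$, define
$$a_z(y)=\begin{cases}0,&z\text{ terminal},\\ y(T_z)+\sum_c a_c(y),&z\text{ union},\\ \max_c a_c(y),&z\text{ join}.\end{cases}\tag{3}$$

**Lemma 2.** We have $\alpha(y)=a_{\rm root}(y)$. If $y$ is integral, the multiset with $y_v$ copies of each split vertex $v$ can be partitioned into $\alpha(y)$ groups of pairwise compatible vertices.

*Proof.* We prove both claims for the split vertices of $D_z$, with $a_z(y)$ in place of $\alpha(y)$, by induction. A terminal node has no split vertices.

At a union node, a vertex of $T_z$ is compatible with no vertex of $D_z$, and vertices from different children are incompatible. So the maximum weights add. Keep the children's groups, and put each copy from $T_z$ in a group of its own.

At a join node, $T_z$ has no split vertex, and split vertices from different children are compatible. So a set without compatible pairs lies in one child. For each $j$, merge the $j$th groups of the children. ∎

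**Theorem 2 (No induced $P_4$: lower bound).** Under (T1),
$$\ell^*(q)\ge Q-\sigma^*(q),\qquad \ell^*_{\rm lin}(q)\ge Q-\sigma(q).$$
For one-bit messages, $\ell^*\ge n-\sigma$.

*Proof.* We use a tree version of the greedy vector of a polymatroid [15]. Order each $T_z$ arbitrarily, and for $v\in T_z$ put
$$y_v=h\big(\{v\}\mid O_z\cup\{u\in T_z:u\text{ precedes }v\}\big).$$
The chain rule gives $y(T_z)=h(T_z\mid O_z)$. Every child $c$ has $O_c=O_z\cup T_z$, so induction and subadditivity give
$$h(D_z\mid O_z)\le y(D_z).\tag{4}$$

*Feasibility.* All vertices of $P(w)$ are attached along the path from the root to $w$. List them from the root downwards, using the chosen order within each node. The conditioning in each $y_v$ includes all earlier members of this list. By the chain rule and Lemma 1(a),
$$y(P(w))\le h(P(w))=h(\{w\})\le q_w.$$

*The objective.* We claim that
$$h\big(D_z\mid O_z\cup N(V_z)\big)\le y(D_z)-a_z(y).\tag{5}$$
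At a terminal node, this follows from (4).

Let $z$ be a union node. By Lemma 1(b), $X_{T_z}$ is a function of $X_{N(V_z)}$. Also, $N(V_c)\subseteq N(V_z)$ for every child $c$. So the left side of (5) is at most
$$\sum_c h\big(D_c\mid O_c\cup N(V_c)\big)\le\sum_c\big[y(D_c)-a_c(y)\big]=y(D_z)-a_z(y).$$

Let $z$ be a join node, and choose a child $c$ with $a_c(y)=a_z(y)$. Apply the chain rule first to $T_z$, then to the sets $D_{c'}$ with $c'\ne c$, and last to $D_c$. By (4), the terms before the last sum to at most $y(D_z)-y(D_c)$. The last term is conditioned on a set containing $O_c$, $N(V_z)$, and every $V_{c'}$ with $c'\neq c$. This set contains $N(V_c)$, so the term is at most $y(D_c)-a_c(y)$. This proves (5).

At the root, (2), (5), and Lemma 2 give
$$Q-\ell\le y(V)-\alpha(y)\le\sigma^*(q).$$

*Integrality.* For a linear code, $K$ is an affine subspace. Then $h$ and $y$ are integral, so $Q-\ell\le\sigma(q)$.

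Now take any code for one-bit messages. If $u\in P(w)$ and $y_u>0$, then $X_u$ is a nonconstant function of the bit $X_w$. It therefore determines $X_w$, and hence $X_{P(w)}$. Every later $v$ in the list for $P(w)$ has $y_v=0$. So each $P(w)$ contains at most one positive coordinate, and that coordinate is at most one. Thus $\lceil y\rceil$ is feasible, and monotonicity of the objective gives $n-\ell\le\sigma$. ∎

## VI. An Upper Bound

Our code uses the tree code of [1] and a $k$-term form of the three-bit XOR in [1, Section IX]. Different bits of one message may take part in different codes.

**Theorem 3 (Tame settings: upper bound).** For a tame setting, $\ell^*_{\rm lin}(q)\le Q-\sigma(q)$.

*Proof.* Let $y$ be integral and feasible. Create $y_v$ *tokens* for each $v$. Give each token of $v$ one bit of $x_w$ for every $w\in R(v)$. By feasibility, this can be done without using any bit twice. Transmit as follows.

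1. Send every unassigned bit uncoded.
2. For a token of a whole vertex $v$, choose a spanning tree of $U[R(v)]$. For each tree edge, send the XOR of the token's bits at its two ends. This saves one bit.
3. Partition the other tokens into $\alpha(y)$ groups by Lemma 2. Consider a group belonging to $v_1,\dots,v_k$, and let $b_j(w)$ be the bit of its $j$th token at $w$. Send
$$b_1(w_1)\oplus\dots\oplus b_k(w_k)$$
for every $(w_1,\dots,w_k)\in R(v_1)\times\dots\times R(v_k)$ that differs from $(v_1,\dots,v_k)$ in at most one position. This takes $1+\sum_j(|R(v_j)|-1)$ bits, and saves $k-1$.

Every sum in step 3 is available at some sender. For $k\le2$, this follows from the definition of $U$. For $k\ge3$, each $w_j$ has a non-neighbor $w'_j\ne w_j$ in $R(v_j)$, because $v_j$ is split. These $2k$ vertices induce $K_{2,\dots,2}$, so (T2) applies.

The broadcasts reveal the XOR of any two bits of the same token. Suppose that $i\to j$ is an arc and that a bit of $x_i$ belongs to a token of $v$. Then $j\in R(v)$, so receiver $j$ holds a bit of that token and can decode. The total saving is $y(V)-\alpha(y)$. ∎

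## VII. The Optimal Codelength, Special Cases, and an Example

**Theorem 4 (Tame settings: optimal codelength).** Consider a tame sender setting, any graph $G$, and any lengths $q$.

1. $\beta(q)=Q-\sigma^*(q)$. This value can be computed in polynomial time, and a linear code attains it at a finite $t$.
2. $\ell^*_{\rm lin}(q)=Q-\sigma(q)<\ell^*(q)+n$.
3. For one-bit messages, $\ell^*=n-\sigma$.

*Proof.* Introduce a variable for each $a_z$, and replace each maximum in (3) by the inequalities $a_z\ge a_c$. This turns (1) into a linear program with $O(n)$ variables and constraints.

Take a rational optimizer $y$, and choose $t$ so that $ty$ is integral. Then $\sigma(tq)=\sigma^*(tq)=t\sigma^*(q)$. Rounding $y$ down shows that $\sigma(q)>\sigma^*(q)-n$. All claims now follow from Theorems 2 and 3. ∎

### A. Disjoint senders

**Corollary 1.** If the sets $M_s$ are disjoint, then
$$\ell^*(q)=Q-\sum_L\min_{w\in L}q_w,$$
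where $L$ ranges over the sink components that lie in a single $M_s$.

*Proof.* A compatible pair would give an induced four-cycle, so the objective in (1) is the total weight of the whole vertices. Choose a vertex $w_L$ of least length in each $L$. Every whole vertex lies in some $P(w_L)$, so $\sigma^*(q)\le\sum_Lq_{w_L}$. The integer vector with $y_{w_L}=q_{w_L}$ and zeros elsewhere attains this value. ∎

For one sender, this is [1, Theorem 3]. For one-bit messages, it is [1, Corollary 3].

### B. An example with two senders

Let $\mathcal H$ be a family of nonempty subsets of a finite set of points. For each point $p$, create a two-cycle $p'\leftrightarrow p''$. For each $F\in\mathcal H$, create a vertex $v_F$ with arcs to $p'$ for all $p\in F$. The first sender holds all $p'$ and all $v_F$. The second holds all $p''$ and all $v_F$. Every message has one bit.

The whole vertices are the $v_F$, and there are no compatible pairs. So $\sigma$ is the largest number of disjoint members of $\mathcal H$, and $\sigma^*$ is its fractional relaxation. Since set packing is NP-hard [16], we obtain the following.

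**Corollary 2.** Computing $\ell^*$ is NP-hard for two senders and one-bit messages.

Now let $\mathcal H$ be the lines of a projective plane of order $k$. Then $\sigma=1$ and $\sigma^*=(k^2+k+1)/(k+1)$, so
$$\ell^*=n-1,\qquad \beta=n-k-\frac1{k+1}.$$
By Proposition 1 and Theorem 1, the lower bound of [1] is at most $n-\tau\le\beta$. Its upper bound is at least $\ell^*$. The gap between those bounds therefore grows without limit, while Theorem 4 gives both quantities exactly.

## VIII. Sender Settings with an Induced $P_4$

A *chain* of $d+1$ senders has message sets $M_j=L_j\cup L_{j+1}$ for $0\le j\le d$, where the nonempty layers $L_0,\dots,L_{d+1}$ partition $V$. Each message is known to at most two senders. The shortest chain that violates (T1) has three senders. In this section, all messages have equal length.

Let $\bar\Gamma_E$ be the closure of the set of entropy functions of finite-valued random variables indexed by $E$. Its members are called *almost entropic*. It is a convex cone of monotone submodular functions [17]. It is preserved by grouping variables and, by convexity, by conditioning. We write $g(Y\mid W)=g(Y\cup W)-g(W)$.

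We identify a matroid with its rank function. It is *almost multilinear* if it is a limit of functions $Y\mapsto\frac1c\dim\sum_{e\in Y}W_e$, where the $W_e$ are subspaces of a vector space and $c$ is a positive integer.

### A. The rate of a family of chain instances

A *$d$-layer system* consists of a finite set $E$, nonempty subsets $A_1,\dots,A_d$ that cover $E$, and a family $\mathcal F$ of subsets that covers $E$. Call $g\in\bar\Gamma_E$ *spanning* if $g(A_j)=g(E)$ for all $j$. The *value* of the system is
$$\mu=\max\{g(E):g\text{ spanning},\ g(F)\le1\text{ for all }F\in\mathcal F\}.$$
The maximum exists by compactness.

The system defines a chain instance with layers
$$L_0=\{F':F\in\mathcal F\},\qquad L_j=\{j\}\times A_j\ \ (1\le j\le d),\qquad L_{d+1}=\{F'':F\in\mathcal F\}.$$
Its arcs are $F'\leftrightarrow F''$ for all $F$, and $(j,e)\to F'$ whenever $e\in F$.

To construct codes, we use type classes as in Chan and Yeung [18], and covering by random translates as in [19].

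**Lemma 3.** Let $g\in\bar\Gamma_E$ and $\epsilon>0$. For arbitrarily large $t$, there are a finite set $\Omega$ of tuples $\omega=(\omega_e)_{e\in E}$ and a function $\pi$ on $\Omega^2$ with these properties.

(a) If $\omega$ is uniform on $\Omega$, then each $\omega_Y$ is uniform on its range $\Omega_Y$, and $\big|\log|\Omega_Y|-tg(Y)\big|\le\epsilon t$.

(b) The function $\pi$ takes at most $2^{t(g(E)+\epsilon)}$ values.

(c) For every $e$, given $\pi(\omega,\omega')$, each of $\omega_e$ and $\omega'_e$ determines the other.

*Proof.* See Appendix B. ∎

**Proposition 2.** The chain instance of a system has $\beta=n-\mu$.

*Proof.* For the lower bound, take a code of length $\ell$ for $t$-bit messages, and define $h$ as in Section V. For $1\le j\le d$, deleting $L_j$ separates $L_0$ from $L_{d+1}$ in $U$. Every $R(v)$ meets both of these end layers, so Lemma 1(b) gives $h(L_j)=h(V)$. The function
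$$g(Y)=\tfrac1t\,h\big(\{(j,e)\in V:e\in Y\}\big)\tag{6}$$
is therefore spanning, with $g(E)\ge n-\ell/t$. By Lemma 1(a), $g(F)\le h(\{F'\})/t\le1$. Hence $\ell/t\ge n-\mu$.

For the upper bound, apply Lemma 3 to a maximizer $g$. Use messages of $m=\lceil(1+\epsilon)t\rceil$ bits. By (a), there are injections $\lambda_e:\Omega_{\{e\}}\to\{0,1\}^m$ and $\lambda_F:\Omega_F\to\{0,1\}^m$.

Fix a layer $j$ and put $b=m|A_j|$. The set
$$\Lambda=\{(\lambda_e(\omega_e))_{e\in A_j}:\omega\in\Omega\}\subseteq\{0,1\}^b$$
has at least $2^{t(\mu-\epsilon)}$ elements. Some $\lceil b2^b/|\Lambda|\rceil$ translates of $\Lambda$ cover $\{0,1\}^b$, because random translates fail with probability at most $2^b\exp(-b)<1$. We can thus fix a rule that writes the messages of the layer as
$$x_{(j,e)}=s^j_e\oplus\lambda_e(\omega^j_e),\qquad e\in A_j.$$
Here $\omega^j\in\Omega$, and the translate $s^j$ can be named in $m|A_j|-t(\mu-\epsilon)+O(\log t)$ bits. Both senders that hold $L_j$ can compute $s^j$ and $\omega^j$. Transmit as follows.

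1. For $1\le j\le d$, sender $j$ names $s^j$. If $j<d$, it also sends $\pi(\omega^j,\omega^{j+1})$.
2. For each $F$, sender $0$ sends $x_{F'}\oplus\lambda_F(\omega^1_F)$, and sender $d$ sends $x_{F''}\oplus\lambda_F(\omega^d_F)$.

Receiver $F'$ recovers $\omega^1_F$, and receiver $F''$ recovers $\omega^d_F$. By (c), both obtain every $\omega^j_F$. This gives them $x_{F'}$, $x_{F''}$, and all $x_{(j,e)}$ with $e\in F$. No other receiver has a request.

The codelength is at most
$$mn-dt(\mu-\epsilon)+(d-1)t(\mu+\epsilon)+O(\log t).$$
Divide by $m$, let $t\to\infty$, and then let $\epsilon\to0$. ∎

### B. Encoding a matroid

A *$d$-layer rank problem* consists of sets $A_1,\dots,A_d$ that cover $E$, an integer $r\ge1$, and finitely many constraints $g(F)\le u_F$ with integers $0\le u_F\le r$. A *solution* is a spanning $g\in\bar\Gamma_E$ that meets the constraints and has $g(E)=r$.

**Lemma 4.** From a $d$-layer rank problem, one can construct a $d$-layer system with $\mu\le2+1/r$. Equality holds exactly when the problem has a solution.

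*Proof.* Add a set $\Delta$ of $r+1$ new elements to $E$ and to every $A_j$. Let $\mathcal F$ consist of the following sets:

- the original set $E$;
- $\Delta\setminus\{\delta\}$ for each $\delta\in\Delta$;
- $F\cup\Delta_F$ for each constraint, where $\Delta_F\subseteq\Delta$ has $r-u_F$ elements.

We scale by $r$, so that the bound on members of $\mathcal F$ is $r$. A solution $g$ gives the spanning function $Y\mapsto g(Y\cap E)+|Y\cap\Delta|$. It respects these bounds and has total value $2r+1$.

Conversely, let $g$ be spanning, respect the bounds, and have $g(E\cup\Delta)\ge2r+1$. For each $\delta$, we have $g(E\cup(\Delta\setminus\{\delta\}))\le2r$. By submodularity, adding $\delta$ to any set not containing it raises $g$ by at least one.

It follows that $g(F)\le u_F$. Extending $\{\delta\}$ to an $r$-element subset of $\Delta$ likewise shows that $g(\{\delta\})\le1$. Hence
$$2r+1\le g(E\cup\Delta)=g(A_j\cup\Delta)\le g(A_j)+r+1\le g(E)+r+1\le2r+1.$$
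Equality holds throughout, and the restriction of $g$ to $E$ is a solution. ∎

**Lemma 5.** From a matroid $f$ of positive rank, one can construct

(a) a three-layer rank problem that has a solution if and only if $f$ is almost entropic;

(b) a two-layer rank problem that has a solution if $f$ is almost multilinear, and only if $f$ is almost entropic.

In both problems, $f$ is obtained from any solution by grouping and conditioning.

*Proof.* See Appendix C. ∎

Proposition 2 and Lemmas 4 and 5 together give the following.

**Theorem 5 (Chains of senders).** From a matroid $f$ of positive rank, one can construct chain instances $I_3$ and $I_4$, with three and four senders, and an integer $r$. Each instance satisfies
$$\beta\ge n-2-1/r,\tag{7}$$
where $n$ is its number of messages. For $I_4$, equality holds if and only if $f$ is almost entropic. For $I_3$, it holds if $f$ is almost multilinear, and only if $f$ is almost entropic.

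**Corollary 3.** Some three-sender instance with equal message lengths has $\inf_t\ell^*_{\rm lin}(t,\dots,t)/t>\beta$.

*Proof.* Take $I_3$ for the non-Fano matroid $f$. This matroid is representable over $\mathrm{GF}(3)$, so (7) is an equality.

For a binary linear code, (6) is a scaled rank function of subspaces over $\mathrm{GF}(2)$. Restriction, grouping, and conditioning preserve such functions. If linear codes approached $\beta$, a limit point of (6) would give a solution by the proof of Lemma 4. Lemma 5 would then make $f$ a limit of such functions. But $f$ violates a linear inequality satisfied by all subspace rank functions in characteristic two [10]. ∎

### C. The boundary of solvability

We use the following known results.

- **(U1)** No algorithm decides whether a matroid is almost entropic. This is the matroid form of [13, Theorem 1].
- **(U2)** The proof of (U1) gives a finitely presented group with undecidable word problem, and an algorithm that maps each word $w$ to a finite list of rank-three matroids. If $w\ne1$, some listed matroid is almost multilinear [12]. If $w=1$, none is almost entropic [13].

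Fix a finite graph $H$. An instance has *overlap pattern* $H$ if its sets $M_s$ are the preimages of the maximal cliques of $H$ under some map $V\to V(H)$.

**Theorem 6 (Dichotomy).** If $H$ has no induced $P_4$, then the broadcast rate of every instance with pattern $H$ is $Q-\sigma^*(q)$ and can be computed in polynomial time. Otherwise, no algorithm decides, given an instance with pattern $H$ and a rational $b$, whether $\beta\le b$. In particular, this question is decidable in polynomial time for two senders and undecidable for three.

*Proof.* Suppose that $H$ has no induced $P_4$. Vertices of $U$ with the same image have the same closed neighborhood, so an induced $P_4$ in $U$ would map to one in $H$. Every clique of $U$ maps to a clique of $H$, and hence lies in some $M_s$. The setting is tame, and Theorem 4 applies.

By (U2) and Theorem 5, $w\ne1$ exactly when $I_3$ attains (7) for some listed matroid. So the question is undecidable for three-sender chains.

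If $H$ has an induced $P_4$, map the four layers of such a chain onto it. The resulting senders include the three of the chain. Every other sender knows only a subset of what one of these three knows, so the rate is unchanged. ∎

**Remark 1.** For four-sender chains, undecidability follows from Theorem 5 and (U1) alone.

## IX. Discussions and Future Work

Three questions remain open.

First, for tame settings and fixed message lengths greater than one, Theorem 4 gives the linear optimum exactly, but in general locates the nonlinear optimum only to within $n$ bits.

Second, if (T1) holds and (T2) fails, Theorem 2 still applies, but some sums in our code may be unavailable at every sender.

Third, Theorem 6 concerns the exact value of the limit $\beta$. It does not rule out approximating $\beta$, or finding a formula for three senders and one-bit messages.

## Appendix A: Proof of Proposition 1

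A *leaf* is a vertex with no outgoing arc. The procedure of [1] repeatedly takes a sink component $L$ with at least two vertices, and performs one of three operations.

1. It *prunes* a vertex of $L$ by deleting its outgoing arcs.
2. If $L$ meets two components of $U$, it adds an arc from $L$ to a new leaf.
3. It adds an arc from a nonempty set $L^{\rm in}\subsetneq L$ to a set $L^{\rm out}$ outside $L$. This requires that $L^{\rm out}$ have at most one non-leaf vertex, and that every vertex of $N(L^{\rm in})$ reach $L^{\rm out}$. The arc ends at the non-leaf vertex if there is one.

It stops when every vertex reaches a leaf. Its bound is $n-|T|$, where $T$ consists of the original leaves and the pruned vertices. We show that $T$ meets every cluster.

Suppose that a cluster $C$ misses $T$. No vertex of $C$ ever becomes a leaf. We claim that $C$ never acquires an outgoing arc. If an arc is added from a vertex of $C$, then $L\subseteq C$. Since $C$ is connected, the operation is of the third kind, and $C$ meets $N(L^{\rm in})$. Hence $C$ contains a vertex of $L^{\rm out}$. This must be the unique non-leaf vertex of $L^{\rm out}$, so the new arc ends in $C$.

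Thus no vertex of $C$ ever reaches a leaf, which contradicts the stopping condition. So $|T|\ge\tau$.

For strictness, take vertices $a_j,b_j,u_j,v_j$ for $j\in\mathbb Z_3$. The arcs are $a_j\leftrightarrow b_j$, $u_j\to a_{j+1}$, and $v_j\to a_{j+2}$. The senders are $\{a_j,u_j,v_j\}$ and $\{b_j,u_j,v_j\}$. There is no cluster, so Theorem 1 gives 12.

Each sink component lies in one component of $U$, there are no leaves, and $R(u_j)\cap R(v_j)=\emptyset$. The first operation must therefore be pruning, and the bound of [1] is at most 11. ∎

## Appendix B: Proof of Lemma 3

Choose finite-valued variables $(\xi_e)_{e\in E}$ with rational joint probabilities and $|H(\xi_Y)-g(Y)|\le\epsilon/2$ for all $Y$. Let $t$ be a large multiple of a common denominator. Let $\Omega$ consist of the arrays with rows $\omega_e$ whose $t$ columns have exactly this empirical distribution.

Column permutations act transitively on $\Omega$, so every projection of the uniform distribution is uniform. The size of a type class satisfies $\log|\Omega_Y|=tH(\xi_Y)+O(\log t)$. This gives (a).

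A uniformly random column permutation maps a given $\omega$ to a given $\omega'$ with probability $1/|\Omega|$. Draw $\lceil|\Omega|(2\ln|\Omega|+1)\rceil$ permutations independently. By the union bound, with positive probability every pair is served by one of them. Fix such a list, and let $\pi(\omega,\omega')$ be its first member that maps $\omega$ to $\omega'$.

The length of the list gives (b) for large $t$. A column permutation acts invertibly on each row, which gives (c). ∎

## Appendix C: Proof of Lemma 5

*Construction.* Let $f$ have ground set $E_0$ and rank $\rho$. List its bases as $B_1,\dots,B_k$, repeating one if necessary so that $k\ge2$. Put $r=k\rho$.

Let $S_i=\{i\}\times B_i$, and let $C=\{c_1,\dots,c_{k-1}\}$ consist of new elements. For $Y\subseteq E_0$, put $\tilde Y=\{(i,e):e\in Y\cap B_i\}$. Commas inside $g$ denote unions. Both problems have the constraints
$$g(S_i)\le\rho\quad(i\le k),\qquad g(c_i)\le\rho\quad(i<k),\tag{8}$$
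$$g(S_i,c_i,S_{i+1})\le2\rho\quad(i<k),\tag{9}$$
$$g(C,\tilde Y)\le(k-1)\rho+f(Y)\quad(Y\subseteq E_0).\tag{10}$$

The three-layer problem has
$$A_1=S_1\cup C,\qquad A_2=S_1\cup\dots\cup S_k,\qquad A_3=S_k\cup C.$$

The two-layer problem has one more element $c_k$, the sets
$$A_1=S_1\cup C,\qquad A_2=S_2\cup\dots\cup S_k\cup\{c_k\},$$
and the further constraints
$$g(c_k)\le\rho,\qquad g(S_k,c_k,S_1)\le2\rho,\qquad g(C,c_k)\le(k-1)\rho.\tag{11}$$
In each problem, $E$ is the union of the $A_j$.

*A solution yields $f$.* Let $g$ be a solution. Call the sets $S_i$ and $\{c_i\}$ *blocks*. Each $A_j$ has value $k\rho$ and consists of $k$ blocks of value at most $\rho$. By subadditivity, any $i$ blocks of the same $A_j$ have joint value $i\rho$. In particular,
$$g(S_i)=\rho,\qquad g(C)=(k-1)\rho,\qquad g(S_1\mid C)=\rho.$$

Suppose that $i<k$ and $g(S_i\mid S_1,c_1,\dots,c_{i-1})=0$, as holds for $i=1$. Then
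$$g(c_i\mid S_i)\ge g(c_i\mid S_1,c_1,\dots,c_{i-1})=\rho.$$
So $g(S_i,c_i)=2\rho$, and (9) gives $g(S_{i+1}\mid S_i,c_i)=0$. This carries the supposition to $i+1$. By induction,
$$\rho=g(S_1\mid C)\ge g(S_2\mid C)\ge\dots\ge g(S_k\mid C).\tag{12}$$

In the three-layer problem, $A_3$ gives $g(S_k\mid C)=\rho$.

In the two-layer problem, $A_2$ gives $g(S_k,c_k)=2\rho$. Then (11) gives $g(S_1\mid S_k,c_k)=0$ and $g(c_k\mid C)=0$. Hence $g(S_k\mid C)\ge g(S_1\mid C)=\rho$.

In both problems, every term of (12) therefore equals $\rho$.

Define the almost entropic function $f'(Y)=g(\tilde Y\mid C)$. By (10), $f'\le f$. By (12), $f'(B_i)\ge\rho$ for every $i$. Given $Y$, choose a basis $B$ with $|B\cap Y|=f(Y)$. Then
$$f'(Y)\ge f'(B)-f'(B\setminus Y)\ge\rho-|B\setminus Y|=f(Y).$$
Hence $f'=f$.

*A three-layer solution.* Let $f$ be almost entropic, and apply Lemma 3 to it. Draw $\omega^1,\dots,\omega^k$ independently and uniformly from $\Omega$. Assign the variable $\omega^i_e$ to $(i,e)$, and the variable $\pi(\omega^i,\omega^{i+1})$ to $c_i$. Let $g_\epsilon$ be the resulting entropy function divided by $t$.

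The constraints hold up to $O(\epsilon)$, for the following reasons.

- Constraint (8) follows from Lemma 3(a) and (b).
- The variables in (9) are functions of $(\omega^i,\omega^{i+1})$.
- By Lemma 3(c), the variables in (10) are functions of $\omega^1_Y$ and the variables of $C$.

All variables are functions of $(\omega^1,\dots,\omega^k)$, whose entropy is $t(r+O(\epsilon))$. Replacing a block $S_i$ by the full tuple $\omega^i$ adds at most $\log|\Omega|-\log|\Omega_{B_i}|\le2\epsilon t$ to the entropy. After these replacements, each $A_j$ determines every $\omega^i$. So $g_\epsilon(A_j)$ and $g_\epsilon(E)$ are $r+O(\epsilon)$. Any limit point of $g_\epsilon$ as $\epsilon\to0$ is a solution.

*A two-layer solution.* Let $f$ be almost multilinear. Choose subspaces $W_e$ whose rank function, divided by $c$, is within $\epsilon$ of $f$. We may take the field $\mathbb F$ to be finite. Indeed, every finite representable matroid is representable over a finite field [20], and we can apply this to a list of vectors spanning the subspaces.

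Let $\Omega$ be the dual space of $\sum_eW_e$, and let $\omega_e$ be the restriction of $\omega$ to $W_e$. Put $t=c\log|\mathbb F|$ and $\pi(\omega,\omega')=\omega'-\omega$. Properties (a)–(c) of Lemma 3 hold for this choice.

Repeat the preceding construction, and assign $\omega^k-\omega^1$ to $c_k$. This variable lies in $\Omega$, is a function of $(\omega^1,\omega^k)$, and is the sum of the variables of $C$. So (11) holds up to $O(\epsilon)$. Together with $\omega^2,\dots,\omega^k$, it determines $\omega^1$, so the estimate for $A_2$ also holds. Any limit point is again a solution. ∎
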